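\documentclass[aip,jcp,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,physics,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vac}{\mathrm{vac}}

\begin{document}

\title{Repeated Interaction Scheme for Electron Transfer with Polylogarithmic Cost in Temperature, Damping, and Reorganization Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeated interaction schemes are a promising way to simulate electron transfer on a quantum computer. However, the evidence that they scale well is numerical, and the best general algorithms for open systems have costs linear in the energy scales of the environment. In this work, we construct a scheme whose interaction duration is set by the electronic coupling alone. For coupling strength $v$ and total time $t$, it uses at most $4vt+1$ interactions. We prove that the number of qubits and the number of gates per interaction are polylogarithmic in the temperature, reorganization energy, vibrational frequency, damping rate, energy gap, and inverse error. The result holds for the untruncated Lindblad model of a damped reaction coordinate. It also holds for Ohmic, sub-Ohmic, super-Ohmic, Drude, and Brownian oscillator baths, with no reaction coordinate mapping and no weak-coupling or Markov approximation. A variant of the scheme makes an optimal number of queries to the electronic coupling. The construction represents the environment by streams of ancilla oscillators that arrive at different rates, and it stores only those ancillas that an electron hop has displaced.
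\end{abstract}

\maketitle

\section{Introduction}

Many chemical reactions owe their rates to their environment, which makes open system dynamics a natural application for fault-tolerant quantum computers. The environment also makes these simulations expensive. Its frequencies, its thermal energy, and its coupling to the molecule can be much larger than the coupling that drives the reaction. Electron transfer (ET) is a clear example. In the nonadiabatic regime, the electronic coupling is far below the reorganization energy, and the nuclei oscillate and relax many times before the electron moves.\cite{may} A simulation that resolves this motion spends most of its gates on degrees of freedom that are traced out at the end.

Repeated interaction models produce dissipation by coupling the system to ancillas that are periodically reset.\cite{ciccarello} Northcote, Teynor, and Solomon applied such a model to an electron coupled to a damped reaction coordinate.\cite{northcote} They found numerically that one interaction duration was sufficient for all of their low-temperature parameter sets, and that a ten times shorter one was needed at high temperature. The rigorous bound available to them, due to Pocrnic et al., is quadratic in time, linear in the inverse error, and quartic in the norm of the truncated Hamiltonian.\cite{pocrnic} It suggested a factor of more than one thousand instead of ten. They also asked whether a scalable repeated interaction algorithm could describe non-Markovian chemistry without a reaction coordinate supersystem.

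Algorithms for general Lindblad equations have much better dependence on time and precision. Higher-order dilations\cite{ding} and extrapolation in the step size\cite{wangcomm,interp} reduce the number of steps, and Cleve and Wang obtained a cost nearly linear in time.\cite{cleve} Recently, Wang and Ye\cite{wangye} and Chen et al.\cite{chenlind} reached the optimal query complexity for a black-box Lindbladian. Their cost is linear in $\alpha t$, where $\alpha$ bounds the norm of the Hamiltonian plus the squared norm of the jump operators. For ET, $\alpha$ grows at least linearly with the temperature, the reorganization energy, the vibrational frequency, and the damping rate. Faster methods are known for special Lindbladians, such as those with certain Pauli jump operators or those generated by Hamiltonian twirling,\cite{shang,gao} but the ET model is not of these types.

Quantum algorithms for non-Markovian baths have a similar dependence. Pseudomode methods replace the bath with damped oscillators,\cite{tama18,cainelli} and polylogarithmically many oscillators or exponential terms can be enough.\cite{huang25,huang26} The resulting Lindbladian still contains the physical frequencies and couplings, and so does the cost of simulating it. Christensen et al.\ represented a Gaussian bath by a train of ancilla qubits,\cite{train} Yu et al.\ analyzed product formulas for lattices in Gaussian baths,\cite{yu} and Chen and Cai compressed the bath correlation kernel to low rank.\cite{chencai} These methods also follow the system--bath coupling in time.

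For closed systems, large energy scales can be removed by working in an interaction picture.\cite{lowwiebe} Apel and \c{S}ahino\u{g}lu combined this idea with the polaron transformation and simulated the Hubbard--Holstein model at a cost polylogarithmic in the oscillator cutoff.\cite{apel} This is the closest earlier result to ours. It treats undamped oscillators, each with its own register, and it does not directly extend to a dissipative environment. The interaction picture requires running the fast dynamics backward, which is impossible for a damped mode. Discretizing a bath of bandwidth $\omega_c$ restores reversibility, but introduces on the order of $\omega_c t$ modes.

In this paper, we remove this obstacle and prove that the cost of simulating ET is set, up to logarithms, by the electronic coupling alone. We rewrite the environment as logarithmically many streams of ancilla oscillators. A fast stream may deliver an enormous number of ancillas during one interaction, but in the polaron frame an ancilla is affected only if the electron hops near its arrival time. We therefore store only the displaced ancillas. To our knowledge, this is the first algorithm for the damped ET model, or for a continuous thermal bath, with polylogarithmic cost in all of the environmental energy scales at once. All of our results are analytical.

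In Section II, we define the ET models and bring them into a common form. We construct the scheme in Section III and state our results in Section IV. Section V discusses their scope, and Section VI concludes. The Supplementary Material contains the proofs of the lemmas and of Theorem~\ref{thm:opt}.

\section{Theory}

\subsection{Electron transfer models}

We set $\hbar=k_\mathrm{B}=1$. The electronic system has diabatic states $\ket{x}$, $x=0,\dots,d-1$, where $\ket{0}$ is the donor. The potential energy surface of state $x$ has minimum energy $E_x$ and displacement $q_x$, with the origin chosen so that $q_0=0$. We write $\hat E=\sum_x E_x\ketbra{x}$ and $\hat q=\sum_x q_x\ketbra{x}$. The electronic coupling $\hat V$ is an arbitrary Hermitian operator on the electronic system.

The \emph{reaction coordinate model} is
\begin{align}
H&=\hat E+\hat V+\omega L^\dagger L,\qquad L=a-\hat q, \label{eq:rc}\\
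\partial_t\rho&=-i[H,\rho]+\gamma(\bar n+1)\mathcal D_L\rho+\gamma\bar n\,\mathcal D_{L^\dagger}\rho, \label{eq:lind}
\end{align}
where $a$ is an oscillator annihilation operator, $\mathcal D_L\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, and $\bar n=(e^{\omega/T}-1)^{-1}$. We define the reorganization energy as $\lambda=\omega\max_x q_x^2$. Up to a constant energy and a shift of the origin, this includes the donor--acceptor (DA) and donor--bridge--acceptor (DBA) models of Ref.~\onlinecite{northcote}. The oscillator is not truncated.

The \emph{harmonic bath model} has no reaction coordinate and no master equation:\cite{leggett}
\begin{equation}
H=\hat E+\hat V+\sum_k\omega_k\Big(b_k+\frac{g_k}{\omega_k}\hat q\Big)^\dagger\Big(b_k+\frac{g_k}{\omega_k}\hat q\Big).
\label{eq:bath}
\end{equation}
Here $|q_x|\le1$, and the spectral density $J(\nu)=\pi\sum_k g_k^2\delta(\nu-\omega_k)$ is taken in the continuum limit. We consider the standard forms
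\begin{equation}
J(\nu)=\frac{\pi\lambda}{\Gamma(\sigma)}\Big(\frac{\nu}{\omega_c}\Big)^{\sigma}e^{-\nu/\omega_c},\qquad
\frac{2\lambda\omega_c\nu}{\nu^2+\omega_c^2},\qquad
\frac{2\lambda\omega^2\gamma\nu}{(\nu^2-\omega^2)^2+\gamma^2\nu^2}.
\label{eq:J}
\end{equation}
The first is sub-Ohmic, Ohmic, or super-Ohmic according to the fixed exponent $\sigma>0$. The second is the Drude form, and the third is the Brownian oscillator form.\cite{garg} We allow $N_e$ independent environments of either kind, each with its own $\hat q$. This covers structured baths and multidimensional reaction coordinates.

Each environment starts in thermal equilibrium on the donor surface, at a temperature $T\ge0$. Our target is the channel $\mathcal E$ that maps the initial electronic state to the reduced electronic state at time $t$. We measure errors in the diamond norm. This controls the populations and coherences, as well as the joint state with a spectator ancilla that enters the Rivas--Huelga--Plenio measure of non-Markovianity.\cite{rhp} From here on, times are measured in units of $t$ and energies in units of $1/t$. We restore $t$ when quoting costs.

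\subsection{The environment in the polaron frame}

For a vector $h$ in a one-particle Hilbert space, let $W(h)=\exp[b^\dagger(h)-b(h)]$ be the displacement operator on the corresponding bosonic Fock space. It satisfies
\begin{equation}
W(h)W(h')=e^{-i\Im\langle h,h'\rangle}W(h+h'),\qquad \bra{\vac}W(h)\ket{\vac}=e^{-\|h\|^2/2}.
\label{eq:weyl}
\end{equation}
Given phases $\phi_x(s)$ and vectors $\psi_x(s)$ for $0\le s\le1$, define
\begin{equation}
P(s)=\sum_x\ketbra{x}\otimes e^{i\phi_x(s)}W(\psi_x(s)),\qquad H(s)=P(s)\hat VP(s)^\dagger.
\label{eq:P}
\end{equation}
Let $U(s)$ be the propagator of $H(s)$. The associated channel is
\begin{equation}
\rho\mapsto\Tr_{\mathrm{field}}\big[Y(\rho\otimes\ketbra{\vac})Y^\dagger\big],\qquad Y=P(1)^\dagger U(1)P(0).
\label{eq:Y}
\end{equation}
The norm of $H(s)$ equals that of $\hat V$, however strong the environment is. By Equation~\ref{eq:weyl} and the Dyson series, the channel depends on the vectors $\psi_x(s)$ only through their inner products. It is therefore unchanged when a linear isometry is applied to them.

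The vectors that arise in ET are built from functions of frequency, which we call \emph{profiles}. We say that a profile $f$ is \emph{$(R,M)$-regular}, with $M\ge2$, if there is a nonempty set $Z\subset[-M,M]$ of at most $R$ breakpoints with the following property. Write $\varrho(\nu)=\operatorname{dist}(\nu,Z)$. For every real $\nu\notin Z$, the function $f$ extends analytically to the disc $|z-\nu|\le\varrho(\nu)/4$ and satisfies
\begin{equation}
|f(z)|\le M/(1+|\nu|)
\label{eq:reg}
\end{equation}
on that disc. A channel is in \emph{polaron form} with parameters $(B,R,M)$ if it is given by Equation~\ref{eq:Y} with
\begin{equation}
\phi_x(s)=E_xs,\qquad \psi_x(s)=\bigoplus_{p=1}^{B}q_{p,x}\,e^{i\nu s}f_p(\nu)\in\bigoplus_{p=1}^B L^2(\mathbb R),
\label{eq:form}
\end{equation}
where each $f_p$ is $(R,M)$-regular, $|q_{p,x}|\le1$, and $|E_x|\le M$.

Let $\Xi$ be the largest of $2$, $|E_x|t$, $\lambda t$, $Tt$, $(\omega t)^{\pm1}$, $(\gamma t)^{\pm1}$, and $(\omega_ct)^{\pm1}$, taken over all sites and environments.

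\begin{lemma}\label{lem:form}
For $0<\varepsilon\le1/2$, the ET channel $\mathcal E$ is within $\varepsilon$ of a channel in polaron form with $B\le2N_e$, $R\le4$, and $\log M=O(\log(N_e\Xi/\varepsilon))$. For the reaction coordinate model the representation is exact.
\end{lemma}

For example, one damped reaction coordinate gives the two profiles
\begin{equation}
f_\pm(\nu)=\sqrt{\frac{\lambda}{\omega}}\;\frac{\sqrt{(\bar n+\frac12\pm\frac12)\gamma/2\pi}}{\nu\mp\omega+i\gamma/2}.
\label{eq:fpm}
\end{equation}
The temperature enters only through the profiles, so no thermal state has to be prepared.

\subsection{Repeated interactions with a memory register}

A scheme that resets everything except the electronic system cannot describe a backflow of information. We therefore keep a memory register between interactions. Interaction $n$ applies
\begin{equation}
\rho\mapsto\Tr_a\big[U_n(\rho\otimes\ketbra{0}_a)U_n^\dagger\big],\qquad n=1,\dots,r,
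\label{eq:RI}
\end{equation}
to the electronic system and the memory. The ancilla register $a$ is reset after each interaction. The memory starts in the all-zero state and is discarded at the end.

The electronic problem is supplied by two circuits. The first, $O_V$, is a Hermitian unitary that block-encodes $\hat V/v$. This means that $\bra{0}O_V\ket{0}=\hat V/v$, where $\ket{0}$ is a state of auxiliary qubits. For the DA model, $O_V=\sigma^{(x)}$ and $v=V$. For a chain with nearest-neighbor coupling $V$, we can take $v=2V$. The second circuit writes $E_x$ and the $q_{p,x}$ into a register, given $x$. A \emph{query} is one controlled use of either circuit or its inverse. All other operations are counted as one- and two-qubit gates.

Our bounds are polynomial in
\begin{equation}
\Lambda=\log\big[dBRM(1+vt)/\varepsilon\big].
\end{equation}
We assume that $O_V$ uses $\poly(\Lambda)$ auxiliary qubits and that the site data are available to $O(\Lambda)$ bits. The notation $\poly$ always denotes a polynomial of fixed degree.

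\section{Simulation Scheme Details}

We turn Equation~\ref{eq:Y} into a circuit in three stages. We first split the field into streams of ancilla oscillators, then encode each oscillator in qubits, and finally compress the streams. The following estimate lets us make small changes to the displacements, even though $W(h)$ is not continuous in operator norm.

\begin{lemma}\label{lem:stab}
Let $(\phi_x,\psi_x)$ and $(\phi'_x,\psi'_x)$ be piecewise continuous. Suppose that for all $x$ and $s$ we have $\|\psi_x(s)\|,\|\psi'_x(s)\|\le A$ with $A\ge1$, and that $|\phi_x(s)-\phi'_x(s)|$ and $\|\psi_x(s)-\psi'_x(s)\|$ are at most $\delta$. Then the two channels in Equation~\ref{eq:Y} differ by at most $28A(1+v)^2\delta$.
\end{lemma}

We divide the frequency axis into bands whose widths are proportional to their distance from the nearest breakpoint, in the spirit of Wilson's logarithmic discretization.\cite{wilson} We then expand each band in a Fourier series, which is the tight frame construction of Daubechies, Grossmann, and Meyer.\cite{dgm} Band $j$ becomes a stream of oscillators $(j,m)$, $m\in\mathbb Z$, that arrive at times $mh_j$. Each stream resembles the ancilla train of Ref.~\onlinecite{train}, but has its own spacing.

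\begin{lemma}\label{lem:stream}
Let $f$ be $(R,M)$-regular, $0<\delta\le1/2$, and $\Lambda_1=\log(RM/\delta)$. There exist
\begin{itemize}
\item $n_s=O(R\Lambda_1)$ spacings $h_j$, each a power of two with $|\log h_j|=O(\Lambda_1)$,
\item an integer $K=O(\Lambda_1^2)$ and trigonometric sums $\tilde F_j$ with at most $3K+1$ terms, and
\item a linear isometry $\mathcal I:L^2(\mathbb R)\to\ell^2(\{(j,m)\})\oplus L^2(\mathbb R)$,
\end{itemize}
with the following property. Let $c(s)$ be the vector with entries
\begin{equation}
c_{j,m}(s)=\begin{cases}\tilde F_j(s-mh_j),&|s-mh_j|\le Kh_j,\\0,&\text{otherwise,}\end{cases}
\label{eq:c}
\end{equation}
and no component in the second summand. Then $\|\mathcal I(e^{i\nu s}f)-c(s')\|\le4\delta$ whenever $|s-s'|\le\delta^2/(8M^2)$.
\end{lemma}

We call the oscillators with $|s-mh_j|\le Kh_j$ \emph{active} at time $s$. Each stream has at most $2K+1$ active oscillators at any time. The coefficients of $\tilde F_j$ are explicit multiples of sampled values of $f$, so they can be computed classically in advance.

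Next, we replace each oscillator by a register with basis $\ket{y}$, $y\in\mathbb Z_D$, where $D$ is a power of two. For integers $u$ and $w$, the displacement by $\sqrt{\pi/D}\,(u+iw)$ and the vacuum are replaced by
\begin{equation}
\mathsf w(u,w)\ket{y}=e^{i\pi w(u+2y)/D}\ket{y+u},\qquad \ket{G}\propto\sum_{|y|<D/4}e^{-\pi y^2/D}\ket{y}.
\label{eq:disc}
\end{equation}

\begin{lemma}\label{lem:finite}
Suppose that the vectors $\psi'_x(s)$ are piecewise constant, have norm at most $A\ge1$, are supported on a fixed set of $N$ oscillators, and have entries in $\sqrt{\pi/D}\,(\mathbb Z+i\mathbb Z)$. For $0<\delta\le1/2$, the replacement in Equation~\ref{eq:disc} changes the channel by at most $\delta$ once $D$ exceeds a threshold of size $O\big(A^2[dv+\log(dN/\delta)]^2\big)$.
\end{lemma}

Kitaev and Webb give a circuit $\mathcal G$ of size $\poly(\log D,\log(1/\delta'))$ that prepares a periodized discrete Gaussian from $\ket{0}$ to error $\delta'$.\cite{kitaev} That state is exponentially close in $D$ to $\ket{G}$. We count the work qubits of $\mathcal G$ as part of the oscillator register, and we apply each displacement as $\mathcal G^\dagger\mathsf w\,\mathcal G$. An oscillator that has never been displaced is then exactly in the state $\ket{0}$.

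Let $P'(s)$ denote the resulting version of $P(s)$, with $s$ restricted to a dyadic time grid. Its displacements are rounded values of $q_{p,x}c(s)$, where $c$ is taken from Lemma~\ref{lem:stream} for the profile $f_p$. All of its data have $O(\Lambda)$ bits. The number of oscillators is polynomial in $M$ and $1/\varepsilon$, which is too many to store. We keep only the nonzero registers, in a sorted list. Similar encodings have been used for ancillas of low Hamming weight\cite{bcg,cleve,chenlind} and for compressed oracles.\cite{zhandry} Here the list is addressed by a hopping time that is in superposition, and part of it is carried over to the next interaction.

\begin{lemma}\label{lem:compress}
Consider a circuit with $r$ stages, each of which has fresh work qubits. Suppose that stage $n$ acts on the oscillators only through at most $Q'=O(\Lambda)$ controlled calls to $P'(s)$ or $P'(s)^\dagger$, where $s$ is a grid point in $[(n-1)/r,n/r]$ held in a quantum register. Then exactly the same electronic channel is produced by $r$ interactions of the form in Equation~\ref{eq:RI}. The memory consists of at most $2K+1$ oscillator registers per stream. Each call costs two queries to the site data and $BR\poly(\Lambda)$ gates, and the ancilla register has $BR\poly(\Lambda)$ additional qubits.
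\end{lemma}

\section{Results}

Our main result bounds every resource of the scheme.

\begin{theorem}\label{thm:main}
Let a channel be in polaron form with parameters $(B,R,M)$, and let $0<\varepsilon\le1/2$. It can be implemented to diamond-norm error $\varepsilon$ by
\begin{equation}
r\le4vt+1
\end{equation}
repeated interactions. Each interaction uses $O(\log(r/\varepsilon))$ queries and $BR\poly(\Lambda)$ further gates and qubits. The memory consists of $O(BR\Lambda^3)$ oscillator registers of $\poly(\Lambda)$ qubits each.
\end{theorem}

\begin{proof}
Let $r\ge1$ be the smallest power of two with $r\ge2v$, and let $\tau=1/r$. Set
\begin{equation}
A=7\sqrt B\,M,\qquad \delta=\frac{\varepsilon}{560A\sqrt B\,(1+v)^2}.
\end{equation}
We make four approximations, each with error at most $\varepsilon/4$.

\emph{Streams.} Apply Lemma~\ref{lem:stream} to each profile. The direct sum of the isometries leaves the channel unchanged. Choose a time grid whose spacing $\zeta$ is the largest power of two not exceeding $\min\{\tau,\delta^2/(8M^2)\}$, and let $\bar s$ be $s$ rounded down to this grid. Let $\psi'_x(s)$ consist of the vectors $q_{p,x}c(\bar s)$, with their active entries rounded to the lattice of Lemma~\ref{lem:finite}. Let $\phi'_x(s)$ be $E_x\bar s$ rounded to $O(\Lambda)$ bits.

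With $\log D=O(\Lambda)$ and $O(\Lambda)$-bit arithmetic, rounding adds at most $\delta$ per profile. The vectors and phases therefore change by at most $5\sqrt B\,\delta$. Equation~\ref{eq:reg} gives $\|f_p\|\le\sqrt2M$, so all vectors have norm at most $A$. Lemma~\ref{lem:stab} bounds the error by $\varepsilon/4$.

\emph{Finite registers.} Stream $j$ has at most $1/h_j+2K+1$ oscillators that are ever active. Their total number $N$ thus satisfies $\log N=O(\Lambda)$, and it does not depend on $D$. By Lemma~\ref{lem:finite}, a dimension with $\log D=O(\Lambda)$ gives error at most $\varepsilon/4$.

\emph{Vacuum preparation.} We choose $\mathcal G$ and $D$ so that $\mathcal G\ket{0}$ is within $\varepsilon/(8N)$ of $\ket{G}$. The product state of all $N$ registers is then within $\varepsilon/8$ of the ideal one, and the channel changes by at most $\varepsilon/4$. The size of $\mathcal G$ is $\poly(\Lambda)$.

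\emph{Propagation.} We use the truncated Dyson series algorithm.\cite{lowwiebe,kieferova} The Hamiltonian $H'(s)=P'(s)\hat VP'(s)^\dagger$ is constant on each grid cell. Within one step of length $\tau$, its $l$th Dyson term is exactly
\begin{equation}
\frac{(-i\tau)^l}{l!}\,\mathbb E\big[H'(s_{(l)})\cdots H'(s_{(1)})\big],
\end{equation}
where $s_{(1)}\le\dots\le s_{(l)}$ are $l$ independent uniform grid points of that step, in sorted order. The unitary $P'(s)O_VP'(s)^\dagger$ block-encodes $H'(s)/v$. Since $v\tau\le1/2$, the terms with $l\le Q$ form a linear combination of unitaries with weight less than 2, and the omitted terms have norm at most $2^{-Q}$. Preparing and sorting the times takes $\poly(Q,\Lambda)$ gates.

One round of robust oblivious amplitude amplification uses this combination three times and gives a block within $O(2^{-Q})$ of the step propagator.\cite{bccks} The output, including the work qubits, is then within $O(2^{-Q/2})$ of the ideal state. Taking $Q=O(\log(r/\varepsilon))$ makes the error of all $r$ steps at most $\varepsilon/4$.

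Finally, we include $P'(0)$ in the first step and $P'(1)^\dagger$ in the last. Each step then makes at most $6Q+2$ calls to $P'$ or its inverse, and Lemma~\ref{lem:compress} converts the circuit into $r$ interactions without further error. There are $O(BR\Lambda)$ streams and $K=O(\Lambda^2)$, which gives the size of the memory.
\end{proof}

Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:form}, each with error $\varepsilon/2$, gives the cost of simulating ET.

\begin{corollary}\label{cor:et}
For the reaction coordinate model, and for the harmonic bath model with the spectral densities in Equation~\ref{eq:J}, the channel $\mathcal E$ can be implemented to error $\varepsilon$ by at most $4vt+1$ repeated interactions. The total number of gates and queries is
\begin{equation}
(1+vt)\,N_e\poly\!\big(\log[dN_e\Xi(1+vt)/\varepsilon]\big),
\label{eq:cost}
\end{equation}
and the number of qubits obeys the same bound without the leading factor $1+vt$.
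\end{corollary}

For the DA and four-site DBA models, each query takes $\poly(\Lambda)$ gates, so Equation~\ref{eq:cost} is the complete gate count. For a longer chain, the same holds if the site data follow an efficiently computable formula. Reading them from a table instead adds a factor of $d$.

Table~\ref{tab} compares this cost with earlier bounds. An oscillator truncated to $N_c$ levels gives a normalization $\alpha$ of order at least $\omega N_c+\gamma(2\bar n+1)N_c$. Representing the displaced thermal states requires $N_c$ of order at least $1+\bar n+\lambda/\omega$. Corollary~\ref{cor:et} thus improves the dependence on $T$, $\lambda$, $\omega$, and $\gamma$ exponentially. It does not conflict with the optimality of Refs.~\onlinecite{wangye} and~\onlinecite{chenlind}, which concerns black-box Lindbladians.

\begin{table}[ht]
\caption{\textbf{Cost of Simulating the Damped Reaction Coordinate Model.} The norms and $\alpha$ refer to the truncated model, whose Lindbladian is $\mathcal L$ and whose ancilla coupling is $H_\mathrm{int}$. Polylogarithmic factors are omitted in the last two rows.}
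\label{tab}
\begin{tabular}{lll}\hline
Method & Cost & Growth with $T,\lambda,\omega,\gamma$\\\hline
Single-qubit interactions\cite{pocrnic,northcote} & $t^2\big(\|\mathcal L\|^2+\max\{\|H\|,\|H_\mathrm{int}\|\}^4\big)/\varepsilon$ & polynomial\\
General Lindblad algorithms\cite{cleve,wangye,chenlind} & $\alpha t$ & at least linear\\
This work & $1+vt$ & polylogarithmic\\\hline
\end{tabular}
\end{table}

The query count can be made optimal by using longer interactions together with the time-dependent simulation algorithm of Chen et al.\cite{chenham,chengate}

\begin{theorem}\label{thm:opt}
For $vt\ge1$, the channel in Theorem~\ref{thm:main} can be implemented with
\begin{equation}
O\!\left(vt+\frac{\log(1/\varepsilon)}{\log\big(e+\log(1/\varepsilon)/(vt)\big)}\right)
\label{eq:opt}
\end{equation}
queries, $vt\,BR\poly(\Lambda)$ further gates, and $BR\poly(\Lambda)$ qubits.
\end{theorem}

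Equation~\ref{eq:opt} contains no parameter of the environment. Setting all $q_{p,x}$ and $E_x$ to zero leaves the simulation of $e^{-i\hat Vt}$, for which Equation~\ref{eq:opt} is also a worst-case lower bound.\cite{bck,gslw} The query complexity of ET in these environments is therefore the same as that of the isolated electronic system.

\section{Discussion}

The numerical results of Ref.~\onlinecite{northcote} suggested that repeated interactions scale mildly with temperature, damping, and system size. Theorem~\ref{thm:main} shows that, for a suitably designed scheme, the number of interactions does not depend on these quantities at all, provided that $v$ is fixed. It does not depend on the error either. For their DA parameters $V=0.1\omega$ and $t=1000(2\pi/\omega)$, our rule gives 2048 interactions at any temperature, compared with the $10^4$ to $10^5$ that they used. For their strongly coupled set, with $V=\omega$, it gives 16384, compared with $10^4$. The gain thus comes from a separation between the electronic coupling and the other energy scales.

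These counts should not be read as a practical speedup at those parameters. Each of our interactions contains reversible arithmetic and list operations, and the polynomial in $\Lambda$ has a high degree that we have not optimized. For a 16- or 32-level oscillator, a single ancilla qubit and one Trotter step per interaction will be far cheaper. Our advantage is asymptotic, and we have not estimated where the two costs cross.

The harmonic bath result answers the question about reaction coordinates for linearly coupled harmonic environments. The scheme reproduces the unitary system--bath model to any accuracy, at any coupling strength and temperature. Long memory is held by the slow streams, which stay in the memory register for many interactions. The fast streams are absorbed into the list and reset. No frequency at which the bath becomes Markovian has to be identified. Theorem~\ref{thm:main} also applies beyond Equation~\ref{eq:J}, since it only requires regular profiles.

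The construction depends on two structural assumptions. The environment must be harmonic, and all of its couplings must be diagonal in the same electronic basis. Anharmonic surfaces, frequencies that change with the electronic state, and coordinate-dependent electronic couplings are not covered. In addition, our optimality statement is a worst-case statement about queries. When strong dephasing makes the transfer rate much smaller than $v$, particular instances may admit a cost below $vt$.

\section{Conclusion}

We have proved that non-Markovian ET dynamics can be simulated with at most $4vt+1$ repeated interactions, each with a cost polylogarithmic in the energy scales of the environment and in the inverse error. The same scheme treats a damped reaction coordinate and a continuous thermal bath, and a variant has optimal query complexity. Compiling the scheme for specific molecules would show how large the separation of scales must be before it becomes useful. It also remains open whether the cost can be reduced from $vt$ to the expected number of transfer events.

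\section*{Supplementary Material}
The Supplementary Material follows the references. It contains the derivation of the polaron form, the error estimates, the construction and compression of the ancilla streams, and the proof of the optimal query bound.

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

\section{Polaron Form of the Two Models}

We prove Lemma~\ref{lem:form}. Correlation functions of independent environments multiply, and their profiles combine as a direct sum. It is therefore enough to treat one environment, with error $\varepsilon/N_e$.

\subsection{Reaction coordinate model}

This argument is a version of the pseudomode equivalence of Ref.~\onlinecite{tama18}. Let $W(\xi)=\exp(\xi a^\dagger-\bar\xi a)$ and $\Pi=\sum_x\ketbra{x}\otimes W(-q_x)$. Then $\Pi L\Pi^\dagger=a$. Conjugation by $\Pi$ turns the generator in Equation~\ref{eq:lind} into
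\begin{equation}
-i[\hat E,\cdot\,]+\mathcal L_0-i[\Pi\hat V\Pi^\dagger,\cdot\,],
\end{equation}
where $\mathcal L_0$ generates the ordinary damped oscillator, with stationary thermal state $\rho_\mathrm{th}$. The last term is bounded, so its Dyson series converges.

We include the initial $\Pi$ and the final $\Pi^\dagger$ in this series. Each term of a matrix element of $\mathcal E$ is then an electronic factor times
\begin{equation}
C=\Tr\big[\mathcal K_ne^{(s_n-s_{n-1})\mathcal L_0}\cdots\mathcal K_1e^{(s_1-s_0)\mathcal L_0}\mathcal K_0\,\rho_\mathrm{th}\big],\qquad \mathcal K_k\rho=W(c_k)\rho W(-c'_k),
\end{equation}
with real $c_k,c'_k$ and $0=s_0\le\dots\le s_n=1$. Put $z_k=c_k-c'_k$ and $y_k=c_k+c'_k$.

The normalized operators $\tilde W(\xi)=e^{(\bar n+1/2)|\xi|^2}W(\xi)$ have thermal expectation 1. In the Heisenberg picture they obey
\begin{align}
e^{s\mathcal L_0^\dagger}\tilde W(\xi)&=\tilde W\big(\xi e^{(i\omega-\gamma/2)s}\big),\\
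W(-c'_k)\tilde W(\xi)W(c_k)&=\tilde W(\xi+z_k)\exp\big[-(\bar n+\tfrac12)(z_k^2+2z_k\Re\xi)+iy_k\Im\xi\big].
\end{align}
The first identity is the standard solution of the damped oscillator, and the second follows from Equation~\ref{eq:weyl}. We apply them from $k=n$ down to $k=0$. At step $k$ the argument is $\xi=\sum_{l>k}z_le^{(i\omega-\gamma/2)(s_l-s_k)}$, which gives
\begin{equation}
C=\exp\Big[-\frac12\sum_{k,l}z_kz_l\Re\kappa(s_l-s_k)+i\sum_{k<l}y_kz_l\Im\kappa(s_l-s_k)\Big],
\label{eq:C}
\end{equation}
where $\kappa(s)=e^{-\gamma|s|/2}[(\bar n+1)e^{i\omega s}+\bar ne^{-i\omega s}]$.

Now let $\psi(s)=\sqrt{\omega/\lambda}\;e^{i\nu s}(f_+\oplus f_-)$, with $f_\pm$ from Equation~\ref{eq:fpm}. (If $\lambda=0$, there is no coupling and nothing to prove.) The Fourier transform of a Lorentzian gives $\langle\psi(s),\psi(s')\rangle=\kappa(s'-s)$. Take $\psi_x(s)=q_x\psi(s)$, expand $Y$ and $Y^\dagger$ in Equation~\ref{eq:Y}, and merge their two lists of times. The electronic factors are the same as before, and $C$ is replaced by
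\begin{equation}
\bra{\vac}W(c'_0\psi(s_0))\cdots W(c'_n\psi(s_n))\,W(-c_n\psi(s_n))\cdots W(-c_0\psi(s_0))\ket{\vac}.
\end{equation}
For any vectors $\psi$ and $h$, Equation~\ref{eq:weyl} gives
\begin{equation}
W(c'_k\psi)W(h)W(-c_k\psi)=e^{-iy_k\Im\langle\psi,h\rangle}W(h-z_k\psi).
\end{equation}
Applying this from the middle outward, with $h=-\sum_{l>k}z_l\psi(s_l)$, reproduces Equation~\ref{eq:C}. The two channels are therefore equal. They have the form of Equation~\ref{eq:form} with $q_{\pm,x}=q_x\sqrt{\omega/\lambda}$.

For regularity, take $Z=\{\pm\omega\}$ as the single breakpoint of $f_\pm$. On each disc, $|f_\pm(z)|\le\frac43|f_\pm(\nu)|$. Moreover,
\begin{equation}
1+|\nu|\le[1+2(1+\omega)/\gamma]\,|\nu\mp\omega+i\gamma/2|.
\end{equation}
Since $\bar n\le T/\omega$, Equation~\ref{eq:reg} holds with $M=\poly(\Xi)$.

\subsection{Harmonic bath model}

A thermal bath gives the same reduced dynamics as a field in the vacuum state with frequencies $\nu\in\mathbb R$ and coupling function $g=\sqrt S$, where\cite{tama19}
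\begin{equation}
S(\nu)=\frac{J(\nu)}{\pi(1-e^{-\nu/T})},\qquad J(-\nu)=-J(\nu).
\end{equation}
The Hamiltonian is $\hat E+\hat V+H_B+\hat q\,[b^\dagger(g)+b(g)]+\lambda\hat q^2$. Here $H_B$ is the free field Hamiltonian and $\lambda=\pi^{-1}\int_0^\infty J(\nu)\nu^{-1}d\nu$.

We first decouple the modes with $|\nu|<\nu_0\le1$ and remove their contribution $\lambda_<$ to $\lambda$. In the decoupled dynamics these modes remain in the vacuum. Duhamel's formula then bounds the change in the joint state by
\begin{equation}
\Big(\int_{-\nu_0}^{\nu_0}S\,d\nu\Big)^{1/2}+\lambda_<.
\end{equation}
Each density in Equation~\ref{eq:J} satisfies $J(\nu)\le\poly(\Xi)\nu^\sigma$, with $\sigma=1$ for the two rational forms. Also, $S(\nu)+S(-\nu)\le J(\nu)(1+2T/\nu)/\pi$ for $\nu>0$. Both the integral and $\lambda_<$ are thus at most $\poly(\Xi)\nu_0^\sigma$. For fixed $\sigma$, a choice with $\log(1/\nu_0)=O(\log(N_e\Xi/\varepsilon))$ gives channel error $\varepsilon/N_e$.

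Set $f(\nu)=g(\nu)/\nu$ for $|\nu|>\nu_0$ and $f(\nu)=0$ otherwise. Completing the square in the remaining Hamiltonian $H_>$ gives
\begin{equation}
P(0)H_>P(0)^\dagger=\hat E+H_B+P(0)\hat VP(0)^\dagger.
\end{equation}
For the Drude form, $S$ is not integrable at high frequency. This identity then defines the Hamiltonian, and it agrees with the limit of removing an ultraviolet cutoff because $f\in L^2$. Using $e^{iH_Bs}W(h)e^{-iH_Bs}=W(e^{i\nu s}h)$, we obtain $e^{-iH_>}=e^{-iH_B}Y$. The factor $e^{-iH_B}$ drops out of the partial trace, which leaves the polaron form.

For regularity, let $Z$ contain $\pm\nu_0$ and the nonzero real parts of the poles of $J$, so that $R\le4$. The profile vanishes between $-\nu_0$ and $\nu_0$. For $\nu>\nu_0$, the disc lies within $|z-\nu|\le\nu/4$. On it, $1-e^{-z/T}$ has positive real part and
\begin{equation}
|1-e^{-z/T}|^{-1}\le1+4T/(3\nu_0).
\end{equation}
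Negative frequencies add a factor $e^{-z/2T}$ to $f(-z)$, and this factor has modulus at most one. At $T=0$, the thermal factor is 1 for positive frequencies and 0 for negative frequencies.

It remains to control $\sqrt{J(z)}$. For the first form in Equation~\ref{eq:J}, it is analytic and bounded by $\poly(\Xi)$ in the sector that contains the discs. For the rational forms, every zero or pole $z_*$ satisfies $\varrho(\nu)\le|\nu-z_*|$. Each factor $|z-z_*|$ therefore lies between $\frac34$ and $\frac54$ of its value at the center of the disc. It follows that $\sqrt J$ is analytic there and is bounded by a constant times $\sqrt{J(\nu)}\le\poly(\Xi/\nu_0)$. The factor $1/z$ in $f$ supplies the decay in Equation~\ref{eq:reg}, with $M=\poly(\Xi/\nu_0)$. \qed

\section{Sensitivity to the Displacements}

We prove Lemma~\ref{lem:stab} by bounding the growth of the boson number, an approach also used for truncation estimates.\cite{tong} All states may include a reference system.

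Choose an orthonormal basis $e_\mu$ of the one-particle space, with annihilation operators $b_\mu$. Define
\begin{equation}
\mathbf b\Psi=\sum_\mu e_\mu\otimes b_\mu\Psi,\qquad \hat\psi(s)\Psi=\sum_x\psi_x(s)\otimes\ketbra{x}\Psi.
\end{equation}
Then $\|\mathbf b\Psi\|^2$ is the mean boson number, and $\|\hat\psi(s)\|\le A$. The displacement property gives $\mathbf bP=P(\mathbf b+\hat\psi)$ and $\mathbf bP^\dagger=P^\dagger(\mathbf b-\hat\psi)$. Hence
\begin{equation}
\mathbf bH(s)-H(s)\mathbf b=P(\hat\psi\hat V-\hat V\hat\psi)P^\dagger,
\end{equation}
which has norm at most $2Av$.

In particular, $H(s)$ is uniformly bounded in the graph norm of $\mathbf b$, so the Dyson series converges in that norm. Let $\Psi_0$ be a unit vector with the field in the vacuum, and let $\Psi(s)=U(s)P(0)\Psi_0$. Duhamel's formula gives
\begin{equation}
\|\mathbf b\Psi(s)\|\le A+2Avs.
\label{eq:num}
\end{equation}

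For two vectors $h$ and $h'$, we have $W(h')^\dagger W(h)=e^{i\Im\langle h',h-h'\rangle}W(h-h')$. We also have
\begin{equation}
\|(W(h)-1)\Psi\|\le\|(b^\dagger(h)-b(h))\Psi\|\le\|h\|\,(2\|\mathbf b\Psi\|+\|\Psi\|).
\end{equation}
Applying these relations to each of the orthogonal blocks $x$ gives
\begin{equation}
\|(P-P')\Psi\|\le\delta\,[2\|\mathbf b\Psi\|+(A+2)\|\Psi\|],
\label{eq:PP}
\end{equation}
and the same bound holds for $P^\dagger-P'^\dagger$.

By Equation~\ref{eq:num}, the right side of Equation~\ref{eq:PP} is at most $\delta_1=7A(1+v)\delta$ for $\Psi_0$ and for $\Psi(s)$. It is at most $v\delta_1$ for $\hat VP(s)^\dagger\Psi(s)$. The decomposition
\begin{equation}
H-H'=(P-P')\hat VP^\dagger+P'\hat V(P^\dagger-P'^\dagger)
\end{equation}
now gives $\|(H-H')\Psi(s)\|\le2v\delta_1$. We integrate this over $s$ and add $\delta_1$ for each of the two endpoint factors of $Y$. The result is $\|(Y-Y')\Psi_0\|\le14A(1+v)^2\delta$. The diamond distance is at most twice this value. \qed

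\section{Construction of the Ancilla Streams}

We prove Lemma~\ref{lem:stream}.

\emph{Bands.} Let $\Omega=2(R+1)M^2/\delta^2$ and $\mathcal B=\{\nu:|\nu|\le\Omega,\ \varrho(\nu)\ge1/\Omega\}$. By Equation~\ref{eq:reg}, the part of $f$ outside $\mathcal B$ has squared norm at most $2(R+1)M^2/\Omega=\delta^2$.

The set $\mathcal B$ consists of at most $R+1$ intervals. For each one, let $y_1$ be its left endpoint and set
\begin{equation}
y_0=y_1-\varrho(y_1)/8,\qquad y_{j+1}=y_j+\varrho(y_j)/8.
\end{equation}
We use $y_1,y_2,\dots$ as band centers, up to and including the first one that reaches the right endpoint. The sequence never crosses a breakpoint. Each step either multiplies the distance from the previous breakpoint by $9/8$ or multiplies the distance to the next one by $7/8$. The total number of bands is therefore $n_s=O(R\log\Omega)$.

Write $\varrho_j=\varrho(y_j)$, so that $7/(8\Omega)\le\varrho_j\le3\Omega$. Both gaps adjacent to $y_j$ have lengths between $\varrho_j/9$ and $\varrho_j/7$. The band $I_j=[y_{j-1},y_{j+1}]$ thus has length less than $\varrho_j/3$, and $\varrho(\nu)\ge6\varrho_j/7$ on it. Choose a power of two $h_j$ with $9\le h_j\varrho_j\le18$. Then $|I_j|<2\pi/h_j$.

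\emph{Windows.} Fix an integer $k\ge2$. Let $\theta$ be the cumulative distribution function of the mean of $k+1$ independent uniform variables on $[0,1]$. This is an explicit $C^k$ spline that rises from 0 to 1. It is the convolution of a step with $k+1$ boxes, and the derivative of each box has total variation $2(k+1)$. Hence $|\theta^{(l)}|\le[2(k+1)]^l$ for $l\le k$. Define
\begin{equation}
\chi_j(\nu)=\begin{cases}
\sin\big[\frac\pi2\theta\big(\frac{\nu-y_{j-1}}{y_j-y_{j-1}}\big)\big],&y_{j-1}\le\nu\le y_j,\\[2pt]
\cos\big[\frac\pi2\theta\big(\frac{\nu-y_j}{y_{j+1}-y_j}\big)\big],&y_j\le\nu\le y_{j+1},
\end{cases}
\end{equation}
with $\chi_j=0$ elsewhere. These windows are $C^k$. They satisfy $\sum_j\chi_j^2\le1$ everywhere, with equality on $\mathcal B$.

Define $\mathcal Ig$ to have the entries
\begin{equation}
(\mathcal Ig)_{j,m}=\sqrt{h_j/2\pi}\int\chi_j(\nu)g(\nu)e^{-i\nu mh_j}d\nu
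\end{equation}
and the second component $(1-\sum_j\chi_j^2)^{1/2}g$. Parseval's identity on each band shows that $\mathcal I$ is an isometry. For $g=e^{i\nu s}f$, the second component has norm at most $\delta$. The entries are $F_j(s-mh_j)$, where
\begin{equation}
F_j(s)=\sqrt{h_j/2\pi}\int\chi_j(\nu)f(\nu)e^{i\nu s}d\nu.
\end{equation}

\emph{Decay.} Fix $\nu$ inside one of the two gaps of $I_j$. Replacing $\theta$ by its degree-$k$ Taylor polynomial at the corresponding point does not change $(\chi_jf)^{(k)}(\nu)$. On the complex disc of radius $\varrho_j/[18(k+1)]$ about $\nu$, the argument of this polynomial moves by at most $1/[2(k+1)]$. The polynomial therefore differs from its real central value by at most $e-1$.

On this disc, the sine or cosine is bounded by $\cosh[\pi(e-1)/2]<8$, while $f$ is analytic and bounded by $M$. Cauchy's estimate gives
\begin{equation}
|(\chi_jf)^{(k)}(\nu)|\le8M\,k!\,\big[18(k+1)/\varrho_j\big]^k\le8M\,[2k(k+1)h_j]^k.
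\end{equation}
Set $K=4k(k+1)$. Integrating by parts $k$ times, and using $\sqrt{h_j/2\pi}\;8|I_j|\le5\sqrt{\varrho_j}$, we find
\begin{equation}
|F_j(s)|\le5M\sqrt{\varrho_j}\,\Big(\frac{Kh_j}{2|s|}\Big)^k.
\label{eq:decay}
\end{equation}
The sum of $|F_j(s-mh_j)|$ over the inactive oscillators of stream $j$ is thus at most
\begin{equation}
10M\sqrt{\varrho_j}\,2^{-k}\Big(1+\frac{K}{k-1}\Big)\le20KM\sqrt{\varrho_j}\,2^{-k}.
\label{eq:tail}
\end{equation}

\emph{Quadrature.} Let $\tilde F_j$ be the trapezoid approximation of $F_j$ whose nodes are the integer multiples of $2\pi/(3Kh_j)$. At most $3K+1$ nodes lie in $I_j$. By Poisson summation,
\begin{equation}
\tilde F_j(s)=\sum_{l\in\mathbb Z}F_j(s+3Kh_jl).
\end{equation}
For $|s|\le Kh_j$ and $l\ne0$, we have $|s+3Kh_jl|\ge2|l|Kh_j$. Equation~\ref{eq:decay} then gives
\begin{equation}
|\tilde F_j(s)-F_j(s)|\le20M\sqrt{\varrho_j}\,4^{-k}.
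\label{eq:quad}
\end{equation}
We sum Equation~\ref{eq:tail} over the streams and Equation~\ref{eq:quad} over the active oscillators. A choice $k=O(\Lambda_1)$ makes each sum at most $\delta$. Together with the second component, this gives $\|\mathcal I(e^{i\nu s}f)-c(s)\|\le3\delta$ for every $s$.

\emph{Time resolution.} Finally,
\begin{equation}
\|(e^{i\nu s}-e^{i\nu s'})f\|^2\le M^2\int\frac{\min\{4,\nu^2|s-s'|^2\}}{(1+|\nu|)^2}\,d\nu\le8M^2|s-s'|.
\end{equation}
This contributes at most one further $\delta$. \qed

\section{Harmonic Oscillator Encoding}

We prove Lemma~\ref{lem:finite}. Direct multiplication gives
\begin{equation}
\mathsf w(u,w)\,\mathsf w(u',w')=e^{i\pi(wu'-uw')/D}\,\mathsf w(u+u',w+w').
\end{equation}
This is exactly the composition law of Equation~\ref{eq:weyl} on the lattice $\sqrt{\pi/D}\,(\mathbb Z+i\mathbb Z)$. The continuous and discrete models can therefore differ only in their vacuum expectation values.

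First let $\mathsf w$ act on $\ell^2(\mathbb Z)$ by the same formula, and let $g(y)=e^{-\pi y^2/D}$. Poisson summation gives
\begin{equation}
\langle g,\mathsf w(u,w)g\rangle=\sqrt{D/2}\;e^{-\pi u^2/2D}\sum_{l\in\mathbb Z}(-1)^{lu}e^{-\pi(w-lD)^2/2D}.
\end{equation}
For $|w|\le D/4$, the terms with $l\ne0$ are exponentially small in $D$. Restricting $g$ to $|y|<D/4$ also changes the normalized vector by an exponentially small amount. After this restriction, a shift by $|u|\le D/4$ does not wrap around $\mathbb Z_D$. Thus there are absolute constants $C_0,c_0>0$ such that
\begin{equation}
\big|\bra{G}\mathsf w(u,w)\ket{G}-e^{-\pi(u^2+w^2)/2D}\big|\le C_0e^{-c_0D}\qquad\text{for }|u|,|w|\le D/4.
\label{eq:theta}
\end{equation}
The exponential on the left is the continuum expectation value.

Now expand one matrix element of each channel in powers of $\hat V$, and insert the diabatic basis between all factors. Every entry of $\hat V$ has modulus at most $v$. The terms of total order $l$ in $Y$ and $Y^\dagger$ therefore have total absolute weight at most $(2dv)^l/l!$.

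Each such term contains $2l+4$ displacements. In both models, they combine into the same phase times a single displacement of norm at most $(2l+4)A$. Let $l_0$ be the largest integer with $(2l_0+4)A\le\sqrt{\pi D}/4$. For $l\le l_0$, Equation~\ref{eq:theta} applies to every oscillator, so the two expectation values differ by at most $NC_0e^{-c_0D}$. For $l>l_0$, they differ by at most 2.

We use $\sum_{l>l_0}z^l/l!\le2^{-l_0}e^{2z}$ for $z\ge0$. The diamond norm of a map is at most $d^4$ times its largest matrix element, so the total error is at most
\begin{equation}
d^4e^{4dv}\big(NC_0e^{-c_0D}+2^{1-l_0}\big).
\end{equation}
Since $l_0$ grows in proportion to $\sqrt D/A$, this is below $\delta$ at the stated threshold. \qed

\section{Compression and Reset of the Streams}

We prove Lemma~\ref{lem:compress}.

\emph{Encoding.} For each stream, we represent a computational basis state of the oscillators by the list of pairs $(m,z_m)$ for which the register value $z_m$ is nonzero. The list is sorted by $m$ and padded with blank entries to a capacity of $(2K+1)(Q'+1)$. Each entry has $\poly(\Lambda)$ bits. The list depends only on the basis state, and not on the order in which the oscillators were displaced. The encoding is therefore an isometry on states with sufficiently few nonzero registers, and it preserves interference between different hopping histories.

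\emph{Access.} Given an index $m$, a work register, and a list, the access operation exchanges the content of the work register with $z_m$. An absent entry is read as zero, and an entry that becomes zero is deleted. If the exchange would exceed the capacity, the operation does nothing.

This map is an involution on valid inputs. It is computed by comparisons and conditional shifts, with a classical circuit of size $\poly(\Lambda)$. We compute its output into clean qubits and then apply the same computation to that output to erase the input.\cite{bennett} This gives an in-place reversible circuit of size $\poly(\Lambda)$.

\emph{One call.} To apply $P'(s)$, we query the site data and apply the phase $e^{i\phi'_x(s)}$. For each stream and each offset $o=-K,\dots,K$, we then perform the following steps.
\begin{enumerate}
\item Compute $m=\lfloor s/h_j\rfloor+o$ and the integers $(u,w)$ that round $q_{p,x}c_{j,m}(s)$. Set them to zero if the oscillator is inactive or the control is off.
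\item Exchange oscillator $m$ with a work register in the state $\ket{0}$.
\item Apply $\mathcal G^\dagger\mathsf w(u,w)\mathcal G$ to the work register.
\item Exchange back, and uncompute $m$, $u$, and $w$.
\end{enumerate}
A second query erases the site data. The inverse call is the reversed circuit.

Since $s$ and $h_j$ are dyadic, activity is decided exactly. The integers $(u,w)$ come from a sum of $O(K)$ terms with precomputed coefficients. Each of the four steps thus uses $\poly(\Lambda)$ gates, and the whole call uses $BR\poly(\Lambda)$ gates.

In any basis state, one call adds at most $2K+1$ entries to a list. If a stage starts with at most $2K+1$ entries per list, the capacity is never exceeded. The compressed stage then acts exactly as the original stage does.

\emph{Reset.} At the end of stage $n$, the oscillators of stream $j$ fall into three groups. Those with $mh_j>n/r+Kh_j$ have never been active and are in the state $\ket{0}$. Those with $mh_j<n/r-Kh_j$ will never be active again. The remaining oscillators, at most $2K+1$ of them, are active at time $n/r$, and their indices are known classically.

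We exchange this last group into the memory register. The list then holds an isometric encoding of oscillators that will never be active again. Tracing out the list is equivalent to tracing out those oscillators, and this does not affect the final electronic state. We can therefore reset the lists and all work qubits.

Stage $n+1$ begins by inserting the memory into the empty lists, which restores the bound of $2K+1$ entries and clears the memory. By induction, the circuit has the form of Equation~\ref{eq:RI} and produces exactly the original channel. \qed

\section{Optimal Query Complexity}

We prove Theorem~\ref{thm:opt} using the following result of Chen et al.\cite{chenham,chengate} Let $H(s)$ be Lipschitz continuous with constant $\mu$ on an interval of length $\tau$. Suppose that an oracle applies a Hermitian block encoding of $H(s)/v$, controlled on a register that holds a point of a uniform time grid. Then the propagator can be implemented to error $\varepsilon'$ with
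\begin{equation}
O\!\left(v\tau+\frac{\log(1/\varepsilon')}{\log\big(e+\log(1/\varepsilon')/(v\tau)\big)}\right)
\label{eq:cgwz}
\end{equation}
oracle calls. The number of additional gates per call is polynomial in the number of block-encoding qubits and in $\log[2+(v\tau+\mu\tau^2)/\varepsilon']$.

Let $\Lambda_0=\log(v/\varepsilon)$, and let $r\ge1$ be the smallest power of two with $v/r\le\Lambda_0$. We keep the first three approximations in the proof of Theorem~\ref{thm:main}, using this value of $r$.

To make $H'$ Lipschitz continuous, we replace it on the last fraction $\varepsilon/(32v)$ of each grid cell by a linear interpolation to its value on the next cell. The time integral of the norm of this change is at most $\varepsilon/16$, so the channel changes by at most $\varepsilon/8$. The Lipschitz constant is $\mu=64v^2/(\varepsilon\zeta)$, and $\log\mu=O(\Lambda)$.

The interpolated Hamiltonian is a convex combination of two consecutive grid values. To block-encode it, we rotate one qubit, use that qubit to select the grid point, apply $P'(s)O_VP'(s)^\dagger$, and undo the rotation. This block encoding is Hermitian. Computing the rotation angle to $O(\Lambda)$ bits makes its error negligible.

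We apply the quoted algorithm to each step, with $\varepsilon'$ a sufficiently small constant times $(\varepsilon/r)^2$. The remaining error is then at most $\varepsilon/8$. Each step makes $O(\Lambda_0)$ calls, so Lemma~\ref{lem:compress} applies and gives the stated gate and qubit counts.

If $r=1$, Equation~\ref{eq:cgwz} directly gives Equation~\ref{eq:opt}. If $r>1$, then $r<2v/\Lambda_0$, and the total number of queries is $O(r\Lambda_0)=O(v)$. Restoring the time $t$ completes the proof. \qed

\end{document}
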